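\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\mn{_{\mu\nu}}
\def\MN{^{\mu\nu}}
\def\lm{\mathcal{L}_m}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Gen{\mathcal{R}}
\def\R{{\mbox{\tiny (R)}}}
\newtheorem{result}{Result}

\title{On the existence of an action for Rastall gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rastall's field equations are usually postulated, and the known obstructions to deriving them from an action concern particular families of Lagrangians. We study the problem for local actions of any order, covariant or not. For an arbitrary matter model, the equations are a metric variation if and only if the trace of the stress-energy tensor (SET) depends on the metric only through its determinant. For minimally coupled matter, no algebraic recombination of the equations evades this condition. We then allow extra fields and differential consequences of all the field equations. We show that actions with ordinary gauge symmetries still fail for a canonical scalar field, at generic values of the Rastall parameter, and for every nonlinear electrodynamics $\mathcal L(F^2)$. On the other hand, if the Rastall SET is identified with the standard one only up to a conformal rescaling, a covariant action exists for every matter model, wherever the trace is nonzero. It is the Einstein frame of power-law Palatini gravity.
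\end{abstract}

\section{Introduction}
\label{sec:intro}

A generally covariant matter action $S_m[g,\psi]=\int d^4x\sqrt{-g}\,\lm$ defines the standard stress-energy tensor (SET)
\begin{equation}\label{SET}
T\mn=-\frac{2}{\sqrt{-g}}\frac{\delta S_m}{\delta g\MN}\,,
\end{equation}
which is conserved when the matter equations hold. Rastall \cite{rastall} gave up this conservation law and replaced the field equations of general relativity (GR) with
\begin{equation}\label{rastall}
G\mn=\kappa\,(T\mn-\lambda g\mn T)\,,\qquad \lambda\equiv\frac{\gamma-1}{2}\,,
\end{equation}
where $\kappa=8\pi G$ and $T$ is the trace. The Bianchi identities then give
\begin{equation}\label{noncons}
\nabla^\mu T\mn=\lambda\nabla_\nu T\,.
\end{equation}
GR corresponds to $\gamma=1$. We assume $\gamma\neq1$ throughout and use the signature $(-,+,+,+)$.

Equation \eqref{rastall} is Einstein's equation with a redefined source \cite{lindblom,visser}. This does not tell us whether it follows from an action once the matter model has been chosen. The actions of Smalley \cite{smalley} and Golovnev \cite{golovnev} are not covariant. Kluso\v{n} \cite{kluson} made the latter covariant and found that it then forces the Ricci scalar to be constant. Paiva, Fabris and Zanchin \cite{paiva} obtain Eq.~\eqref{rastall} with an external vector field, on which conditions are imposed after the variation. Derivations from $f(R,T)$ and $f(R,\lm)$ theories were proposed in Refs.~\cite{santos,moraes,shabani}.

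Fabris, Piattella and Rodrigues \cite{fpr} examined these last proposals. They showed that $f=\alpha R+\mathcal G(\lm)$ and $f=\alpha R+\kappa\beta T$ do not in general give Rastall's theory, and they found a $k$-essence model in which a rescaled scalar-field SET does obey Eq.~\eqref{rastall}. More recently, Nogales, Burgoa Rosso and Alvarenga \cite{nogales} asked when $T\mn-\lambda g\mn T$ is the SET of a second Lagrangian of the same type and in the same variables. For barotropic fluids they found $\rho=\rho_\Lambda+Cn^{4/3}$, and for $k$-essence a Lagrangian quadratic in the kinetic term. As they point out, their tests leave open extra fields, non-minimal couplings and higher derivatives.

Our goal is to treat the problem without an ansatz for the action. By a \emph{local action} we mean the integral of a smooth function of the coordinates, the fields and finitely many of their derivatives. Covariance is required of $S_m$, but not of the action that is being sought. Fields are smooth and bosonic, variations have compact support, and all statements are local, both in spacetime and in the values of the fields and their derivatives. We use only the ordinary principle of stationary action; for other approaches to non-conservative gravity see Refs.~\cite{szollosi,firstprinciples}.

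In Sec.~\ref{sec:metric} we find all the matter models for which Eq.~\eqref{rastall} is a metric variation. In Sec.~\ref{sec:onshell} we ask only that it be a consequence of the full set of field equations, possibly with extra fields, and find an obstruction for scalar and electromagnetic matter. In Sec.~\ref{sec:actions} we construct covariant actions by relaxing one hypothesis at a time; one of them extends the $k$-essence example of Ref.~\cite{fpr} to every matter model. Section~\ref{sec:disc} contains our conclusions, and Appendix~\ref{app} a computation of gauge symmetries.

\section{Rastall's equations as a metric variation}
\label{sec:metric}

\subsection{General case}

Let $S_m$ be any local covariant matter action, of any order and with any coupling to curvature. With $T\mn$ given by Eq.~\eqref{SET}, define
\begin{equation}\label{Edef}
\E\MN\equiv\sqrt{-g}\,\big[G\MN-\kappa(T\MN-\lambda g\MN T)\big]\,.
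\end{equation}
We look for a local action $S[g,\psi]$ such that
\begin{equation}\label{direct}
\frac{\delta S}{\delta g\mn}=-\frac{1}{2\kappa}\,\E\MN\,.
\end{equation}
Separate the determinant from the conformal structure by writing
\begin{equation}
g\mn=e^{2\omega}\hat g\mn\,,\qquad \det\hat g=-1\,,\qquad \sqrt{-g}=e^{4\omega}\,.
\end{equation}
Then $g\MN\delta g\mn=8\,\delta\omega$ and $\delta S_m/\delta\omega=\sqrt{-g}\,T$. Denoting the Einstein--Hilbert action by $S_{EH}$, we have, at fixed $\psi$,
\begin{equation}\label{oneform}
-\frac{1}{2\kappa}\int d^4x\,\E\MN\delta g\mn
=\delta(S_{EH}+S_m)-4\lambda\int d^4x\sqrt{-g}\,T\,\delta\omega\,.
\end{equation}
Put $S=S_{EH}+S_m-4\lambda S_v$. Since $\lambda\neq0$, Eq.~\eqref{direct} is equivalent to
\begin{equation}\label{Sv}
\frac{\delta S_v}{\delta\hat g}=0\,,\qquad \frac{\delta S_v}{\delta\omega}=\sqrt{-g}\,T\,.
\end{equation}
The first equation says that $S_v$ depends on the metric only through the volume element. The second says that $S_c\equiv S_m-S_v$ is invariant under Weyl rescalings of the metric at fixed $\psi$.

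Suppose that $S_v$ exists. Variations with respect to $\omega$ and $\hat g$ commute, so Eq.~\eqref{Sv} gives $\int d^4x\sqrt{-g}\,\delta\omega\,\delta_{\hat g}T=0$ for all $\delta\omega$ and $\delta\hat g$. Hence $T$ is independent of $\hat g$ and of its derivatives.

Conversely, suppose that $T$ has this property. Fix a reference conformal structure $\hat g_0$ and set
\begin{equation}\label{Svdef}
S_v[\omega,\psi]=S_m[e^{2\omega}\hat g_0,\psi]\,.
\end{equation}
Its derivative with respect to $\omega$ is $e^{4\omega}T$ evaluated at $\hat g_0$, which equals $e^{4\omega}T$ evaluated at $\hat g$. Thus Eq.~\eqref{Sv} holds. We have proved the following.

\begin{result}\label{res1}
For any local matter action the following are equivalent.
\begin{enumerate}
\item There is a local action satisfying Eq.~\eqref{direct}.
\item The trace $T$ depends on the metric only through $\sqrt{-g}$ and its derivatives.
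\item Up to boundary terms, $S_m=S_c+S_v$, where $S_c$ is Weyl invariant at fixed $\psi$ and $S_v$ depends on the metric only through $\sqrt{-g}$ and its derivatives.
\end{enumerate}
In this case the action is, up to boundary terms and terms that do not contain the metric,
\begin{equation}\label{theaction}
S=S_{EH}+S_c+(3-2\gamma)\,S_v\,.
\end{equation}
\end{result}

The choice \eqref{Svdef} is not manifestly covariant. We call matter \emph{minimally coupled} if $\lm$ contains no derivatives of the metric, and for such matter there is a covariant choice near generic field values. Write $T=T(v,\psi)$ with $v=\sqrt{-g}$. If $\partial T/\partial v$ vanishes identically, take $S_v=\frac14\int d^4x\,vT$. If it is nonzero, the equation $T(v_0,\psi)=\mathrm{const}$ defines a scalar density $v_0(\psi)$, and we take $S_v=\frac14\int d^4x\int_{v_0}^{v}T(s,\psi)\,ds$.

\subsection{Algebraic combinations of the field equations}
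\label{sec:mult}

An action could give Eq.~\eqref{rastall} only after one takes traces or multiplies by field-dependent factors. To cover this possibility, suppose that
\begin{equation}\label{mult}
\frac{\delta S}{\delta g\mn}=M\MN{}_{\rho\sigma}\,\E^{\rho\sigma}\,,
\end{equation}
where the matrix $M$ is a smooth function of the coordinates, the fields and any finite number of derivatives. In this subsection matter is minimally coupled. Condition 2 of Result~\ref{res1} then reads $B\MN=0$, where
\begin{equation}
B\MN\equiv\frac{\partial T}{\partial g\mn}-\frac14\,g\MN g_{\rho\sigma}\frac{\partial T}{\partial g_{\rho\sigma}}\,.
\end{equation}
We use the Helmholtz condition: the linearization of a variational derivative is formally self-adjoint \cite{olver}. The related question of whether the trace-free Einstein tensor is variational was answered, in the negative, in Ref.~\cite{bgs}.

Take one solution of $\E\MN=0$ on a connected open set, and linearize in $h\mn=\delta g\mn$ at fixed $\psi$. The GR part of $\E\MN$ gives a self-adjoint operator, and so does the variation of the factor $\sqrt{-g}\,g\MN$ in the Rastall term. The same is true of the pure-trace part of $\partial T/\partial g\mn$. Therefore
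\begin{equation}
\delta\E=(D_0+N)h\,,\qquad D_0^\dagger=D_0\,,\qquad (Nh)\MN=\kappa\lambda\sqrt{-g}\,g\MN B^{\rho\sigma}h_{\rho\sigma}\,.
\end{equation}
The variation of $M$ drops out because $\E\MN=0$, and the Helmholtz condition becomes
\begin{equation}\label{helm}
M(D_0+N)=(D_0+N^{\mathsf T})M^{\mathsf T}.
\end{equation}
We solve it order by order in derivatives.

The principal symbol $\Sigma(\xi)$ of $D_0$ is that of the linearized Einstein tensor. Thus $\Sigma(\xi)h=0$ means
\begin{equation}
\xi^2h\mn-\xi_\mu\xi^\rho h_{\rho\nu}-\xi_\nu\xi^\rho h_{\rho\mu}+\xi_\mu\xi_\nu h^\rho{}_\rho=0\,.
\end{equation}
For a non-null covector $\xi$, the kernel is therefore
\begin{equation}\label{kernel}
W_\xi=\{\xi_\mu w_\nu+\xi_\nu w_\mu\}\,,
\end{equation}
with $w$ arbitrary. The second-order part of Eq.~\eqref{helm} is $M\Sigma=\Sigma M^{\mathsf T}$, so $M^{\mathsf T}$ preserves each $W_\xi$. For independent non-null $\xi$ and $\eta$, the intersection $W_\xi\cap W_\eta$ is spanned by $\xi_{(\mu}\eta_{\nu)}$, which must then be an eigenvector of $M^{\mathsf T}$. These eigenvectors are dense in $W_\xi$, so $M^{\mathsf T}$ acts on $W_\xi$ as a number. The spaces $W_\xi$ intersect pairwise and span all symmetric tensors. Hence, on the solution, $M$ is a function $m(x)$ times the identity.

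Equation \eqref{helm} now reads
\begin{equation}
mD_0-D_0\,m=m\,(N^{\mathsf T}-N)\,.
\end{equation}
The right-hand side contains no derivatives, so $\partial_\alpha m\,\partial\Sigma/\partial\xi_\alpha=0$ for all $\xi$. Setting $\xi=dm$ gives $\Sigma(dm)=0$. But $\Sigma(\xi)$ maps $g\mn$ to a nonzero multiple of $\xi^\mu\xi^\nu-\xi^2g\MN$, which vanishes only for $\xi=0$. So $m$ is constant.

If $m\neq0$, we are left with $g\MN B^{\rho\sigma}=B\MN g^{\rho\sigma}$. Contracting with $g\mn$ gives $B^{\rho\sigma}=0$.

\begin{result}\label{res2}
Let matter be minimally coupled. Suppose that a local action satisfies Eq.~\eqref{mult} near a solution of Rastall's equations on a connected open set, and that $M$ is not identically zero on that solution. Then, on that solution, $M$ is a constant multiple of the identity and $B\MN=0$.
\end{result}

Thus a single solution with $B\MN\neq0$ excludes every action of this kind, including every $f(R,\lm,T)$. We now evaluate the criterion for the usual sources.

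\subsection{The electromagnetic case}

Let $\lm=L(\F,\G)$, with $\F=\frac14F\mn F\MN$ and $\G=\frac14F\mn{}^*\!F\MN$. Then
\begin{equation}\label{TNED}
T=4\,(L-\F L_\F-\G L_\G)\,,
\end{equation}
where subscripts denote partial derivatives. The invariant $\G$ contains the metric only through $\sqrt{-g}$. Hence $B\MN$ is proportional to $T_\F$ times the Maxwell SET, which vanishes only for $F\mn=0$. The criterion is $T_\F=0$.

For $\G\neq0$, choose $f(\G)$ with $4(f-\G f')=T(\G)$. Then $L-f$ obeys Euler's equation for homogeneous functions, and the admissible theories are
\begin{equation}
L=L_1(\F,\G)+f(\G)\,,
\end{equation}
with $L_1$ homogeneous of degree one. Born--Infeld theory is not among them. A Proca field of mass $m_A$ is excluded too, since $T=-m_A^2\,g\MN A_\mu A_\nu$. By contrast, any Lagrangian that is a function of the field strength of a three-form is admissible, being entirely of type $S_v$.

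\subsection{Perfect-fluid case}

Let $\lm=-\rho(n,s)$, where the number density $n$ and the entropy per particle $s$ are built from comoving coordinates \cite{brown}. Then $p=n\rho_n-\rho$, $T=3p-\rho$, and $\partial n/\partial g\mn=-\frac n2(g\MN+u^\mu u^\nu)$. The criterion is $\partial T/\partial n=0$, that is,
\begin{equation}\label{fluidsol}
\rho=C(s)\,n^{4/3}+\rho_0(s)\,.
\end{equation}

\subsection{Scalar field case}

Let $\lm=K(\phi,X)$, with $X=-\frac12\nabla_\mu\phi\nabla^\mu\phi$. Then
\begin{equation}
T\mn=K_X\nabla_\mu\phi\nabla_\nu\phi+Kg\mn\,,\qquad T=4K-2XK_X\,.
\end{equation}
The tensor $B\MN$ is $T_X/2$ times the trace-free part of $\nabla^\mu\phi\nabla^\nu\phi$. The criterion is $T_X=0$, and for either sign of $X$ its solution is
\begin{equation}\label{X2}
K=\alpha(\phi)X^2-V(\phi)\,.
\end{equation}
Here $T=-4V$, and the action \eqref{theaction} is the $f(R,T)$ theory with $f=R-2\kappa\lambda T$. For a canonical field, $K=X-V$, we have $B\MN\neq0$ wherever $d\phi\neq0$.

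Equation \eqref{X2} and the isentropic case of Eq.~\eqref{fluidsol} are the two families found in Ref.~\cite{nogales}. Results~\ref{res1} and \ref{res2} give their common origin, and show that they do not grow when the trial action is an arbitrary local one.

\section{Rastall's equations as a consequence of the field equations}
\label{sec:onshell}

\subsection{General case}

So far we have used only the metric equation. A derivation could also use the matter equations, differentiate them, and involve new fields. Let $S[\Phi]$ be a local action for $\Phi=(g,\psi,\chi)$, where $\chi$ is any finite set of extra fields, propagating or not. The tensor $T\mn$ is still that of the prescribed model $S_m[g,\psi]$.

Let $\Phi_0$ be a solution of $\delta S/\delta\Phi=0$, and let $P=P^\dagger$ be the operator of the linearized equations at $\Phi_0$. We work in a small coordinate box. All operators are linear differential operators of finite order with smooth coefficients, and products denote composition. We make two assumptions.
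\begin{itemize}
\item[(A)] \emph{The action implies Rastall's equations.} Near $\Phi_0$ one has $\E=\mathcal A\,(\delta S/\delta\Phi)$, where the coefficients of the operator $\mathcal A$ may depend smoothly on the fields and their derivatives.
\item[(B)] \emph{The gauge symmetry at $\Phi_0$ is ordinary.} There is an operator $\Gen$ with $P\Gen=0$ such that every operator $Z$ with $PZ=0$ has the form $Z=\Gen b$. Moreover, a solution of $\Gen\epsilon=0$ that vanishes on an open subset vanishes on the whole box.
\end{itemize}
The first part of (B) says that $\Gen$ generates all the gauge symmetries of the linearized equations. The second part holds for diffeomorphisms, since $\epsilon$ is then a Killing vector. It also holds when Maxwell or Yang--Mills transformations are added. It fails for reducible symmetries, such as those of a three-form.

Some assumption like (B) is unavoidable once extra fields are admitted, since any equation follows from the Lagrange-multiplier action $\int d^4x\,\chi\mn\E\MN$. For a single scalar field without extra fields we will be able to remove it.

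We first show that (B) forbids a nontrivial local quantity from being constant along two directions on every linearized solution. The argument is an elementary relative of the vanishing theorems for characteristic cohomology of Barnich, Brandt and Henneaux \cite{bbh}. Suppose that a scalar-valued operator $O$ satisfies
\begin{equation}\label{twodir}
\partial_iO=A_iP\,,\qquad i=1,2\,,
\end{equation}
for some operators $A_i$. Taking adjoints, $O^\dagger\partial_i=PY_i$ with $Y_i=-A_i^\dagger$. Partial derivatives commute, so $P(Y_1\partial_2-Y_2\partial_1)=0$, and (B) gives
\begin{equation}\label{curl}
Y_1\partial_2-Y_2\partial_1=\Gen b\,.
\end{equation}
Write $b=b_0+b_1\partial_2-b_2\partial_1$, where $b_0$ contains no derivatives other than $\partial_0$ and $\partial_3$.

Apply Eq.~\eqref{curl} to a function $f(x^0,x^3)$. We get $\Gen(b_0f)=0$. If $f$ is supported in a small disc, $b_0f$ vanishes on an open set, and hence everywhere by (B). The derivatives of such an $f$ at a given point are arbitrary, so $b_0=0$. Equation \eqref{curl} becomes
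\begin{equation}
(Y_1-\Gen b_1)\,\partial_2=(Y_2-\Gen b_2)\,\partial_1\,.
\end{equation}
With the coefficients written to the left, every monomial on the right contains $\partial_1$. Therefore $Y_1-\Gen b_1=Y\partial_1$ for some operator $Y$. It follows that $O^\dagger\partial_1=PY_1=PY\partial_1$, and so $O^\dagger=PY$. We conclude that
\begin{equation}\label{lemma}
\text{(B) and Eq.~\eqref{twodir}}\quad\Longrightarrow\quad O=Y^\dagger P\,.
\end{equation}
In particular, $O$ vanishes on every linearized solution.

Rastall's law supplies such operators. Define
\begin{equation}
C_\nu\equiv\lambda\nabla_\nu T-\nabla^\mu T\mn=\frac{1}{\kappa\sqrt{-g}}\nabla_\mu\E^\mu{}_\nu\,.
\end{equation}
By (A), $\E$ vanishes at $\Phi_0$, and each $\delta C_\nu$ is a differential operator applied to $P\,\delta\Phi$. It remains to find backgrounds on which $\delta C_1$ and $\delta C_2$ are the derivatives of a single quantity.

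We say that $S$ \emph{retains} a smooth one-parameter family of solutions of Rastall's equations if the family can be completed, by a choice of $\chi$, to a smooth family of solutions of $\delta S/\delta\Phi=0$. The derivative along the family is then annihilated by $P$.

\subsection{The electromagnetic case}

For $\lm=L(\F,\G)$, covariance and gauge invariance of $S_m$ give the off-shell identity
\begin{equation}
\nabla^\mu T\mn=F_{\nu\mu}E^\mu\,,\qquad E^\mu\equiv\frac{1}{\sqrt{-g}}\frac{\delta S_m}{\delta A_\mu}\,.
\end{equation}
Take a product of two surfaces of constant curvature, with $F$ a constant multiple of the area form of one of them. The source in Eq.~\eqref{rastall} is a constant multiple of the metric on each factor, so the equations just fix the two curvatures. We obtain smooth electric and magnetic families of Bertotti--Robinson type, with $\G=0$ and arbitrary $\F\neq0$.

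Let $x^1,x^2$ be coordinates on the factor that carries no field. On these backgrounds $F_{i\mu}=0$. Also $E^\mu=0$, because $F$ is covariantly constant. Therefore
\begin{equation}
\delta C_i=\lambda\,\partial_i\delta T-F_{i\mu}\delta E^\mu-E^\mu\delta F_{i\mu}=\lambda\,\partial_i\delta T\,.
\end{equation}
By Eq.~\eqref{lemma}, $\delta T=0$ for every linearized solution. On the other hand, Eq.~\eqref{TNED} gives $\delta T=-4\F L_{\F\F}\,\delta\F$ along the family.

\begin{result}\label{res3}
Suppose that a local action, with any extra fields, retains the product solutions near a value $\F\neq0$ and satisfies (A) and (B) at that solution. Then $L_{\F\F}(\F,0)=0$.
\end{result}

This excludes Born--Infeld theory and every $L(\F)$ other than Maxwell's theory with a cosmological constant.

\subsection{Scalar field case}

Let $S_m$ be any covariant action for scalar fields $\phi^I$, of any order. The off-shell identity is now
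\begin{equation}\label{noether}
\nabla^\mu T\mn=E_I\nabla_\nu\phi^I\,,\qquad E_I\equiv\frac{1}{\sqrt{-g}}\frac{\delta S_m}{\delta\phi^I}\,.
\end{equation}
Note that $E_I$ need not vanish in Rastall's theory. On a Friedmann--Lema\^itre--Robertson--Walker (FLRW) background, $\phi^I$ and $E_I$ depend only on time, so
\begin{equation}\label{Oscalar}
\delta C_i=\partial_i\big(\lambda\,\delta T-E_I\,\delta\phi^I\big)\,.
\end{equation}
A homogeneity constraint of this kind on Rastall scalar perturbations was found in Ref.~\cite{fdp}, and a similar difficulty for spherical perturbations in Ref.~\cite{bronnikov2}. Equation \eqref{lemma} turns it into an obstruction to an action. Under (A) and (B), every linearized solution must obey
\begin{equation}\label{frozen}
\lambda\,\delta T=E_I\,\delta\phi^I\,,
\end{equation}
\emph{including the homogeneous ones}. Thus the trace cannot change at a point unless the values of the fields change there.

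Rastall's equations do allow such a change. Consider one field with $\lm=K(\phi,X)$ and the metric
\begin{equation}
ds^2=-dt^2+\frac{a(t)^2\,d\mathbf x^2}{(1+k\mathbf x^2/4)^2}\,.
\end{equation}
With $H=\dot a/a$ and $\rho_C\equiv2XK_X-K+\lambda T$, Eqs.~\eqref{rastall} and \eqref{noncons} become
\begin{equation}\label{FLRW}
3\Big(H^2+\frac{k}{a^2}\Big)=\kappa\rho_C\,,\qquad
\dot H=\frac{k}{a^2}-\kappa XK_X\,,\qquad
\dot\rho_C+6HXK_X=0\,.
\end{equation}
We restrict attention to an open rectangle of values $(\phi,X)$ on which
\begin{equation}\label{nondeg}
X>0\,,\qquad K_X\neq0\,,\qquad \partial_X\rho_C\neq0\,.
\end{equation}
The last two equations in \eqref{FLRW} are then a regular system for $(a,H,\phi,\dot\phi)$. They preserve the first equation, which can be satisfied initially by the choice of $k$.

Varying $\dot\phi(t_0)$ at fixed $a(t_0)$, $H(t_0)$ and $\phi(t_0)$ therefore gives a smooth family of solutions through any point of the rectangle. We call it the \emph{FLRW family} through that point. Along it, $\delta\phi=0$ and $\delta X\neq0$ at $t_0$. If the action retains this family, Eq.~\eqref{frozen} forces $T_X=0$ at that point.

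Conversely, if $T_X=0$ on the rectangle, then $K$ has the form \eqref{X2}, and GR with the matter Lagrangian $\alpha X^2-(3-2\gamma)V$ satisfies (A). Its scalar equation follows from its metric equation by the Bianchi identities, since $d\phi\neq0$. So it retains every Rastall solution. Appendix~\ref{app} shows that it satisfies (B).

Finally, suppose that there are no extra fields and that the equations of $S[g,\phi]$ are \emph{equivalent} to Rastall's. By this we mean that (A) holds together with its converse, $\delta S/\delta\Phi=\mathcal A'\E$ for an operator $\mathcal A'$ of the same kind. Then the FLRW family is retained automatically, and Appendix~\ref{app} shows that (B) is automatic as well.

\begin{result}\label{res4}
Let $\lm=K(\phi,X)$ satisfy Eq.~\eqref{nondeg} on a rectangle.
\begin{enumerate}
\item A local action, with any extra fields, that retains the FLRW families and satisfies (A) and (B) on them exists if and only if $K=\alpha(\phi)X^2-V(\phi)$.
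\item Near an FLRW solution with $T_X\neq0$, no local action $S[g,\phi]$ has field equations equivalent to Rastall's. Here no assumption is made on its order, covariance or gauge symmetries.
\end{enumerate}
\end{result}

For a canonical field, $K_X=1$, $T_X=2$ and $\partial_X\rho_C=\gamma$. The obstruction thus holds for every potential and every $\gamma\neq0,1$.

Part 2 also covers invertible local field redefinitions, since they turn a local action into a local action. In particular, the correspondence between the free Rastall scalar and $k$-essence \cite{fpr,bronnikov1} cannot be a local equivalence of the full theories. Indeed, the substitution used for it in Ref.~\cite{fpr} multiplies a gradient by a power of its norm, and the product is again a gradient only on special configurations.

\section{Covariant actions for Rastall's equations}
\label{sec:actions}

\subsection{General case: a conformally rescaled SET}

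In Secs.~\ref{sec:metric} and \ref{sec:onshell} the source was the SET of the matter model evaluated on the metric $g\mn$. We now let matter couple to $\tilde g\mn=e^{2\sigma}g\mn$, where $\sigma$ is a scalar field. For any covariant $S_m$ and a constant $c\neq0$, consider
\begin{equation}\label{universal}
S=\int d^4x\sqrt{-g}\,\Big[\frac{R}{2\kappa}-c\,e^{\sigma/\lambda}\Big]+S_m[e^{2\sigma}g,\psi]\,.
\end{equation}
All the fields are varied. Let $T^\R\mn$ be the variation \eqref{SET} of the last term with respect to $g\MN$, at fixed $\sigma$ and $\psi$. In terms of the standard SET $\tilde T\mn$ of the model on the metric $\tilde g\mn$,
\begin{equation}\label{dressed}
T^\R\mn=e^{2\sigma}\tilde T\mn\,,\qquad T^{\R\mu}{}_\nu=e^{4\sigma}\,\tilde T^\mu{}_\nu\,.
\end{equation}
In the last term of the action, a variation of $\sigma$ acts as the metric variation $\delta g\mn=2g\mn\delta\sigma$. Hence $\delta S_m/\delta\sigma=\sqrt{-g}\,T^\R$, and the equations for $g\mn$ and $\sigma$ are
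\begin{equation}\label{univeqs}
G\mn=\kappa\big(T^\R\mn-g\mn\,c\,e^{\sigma/\lambda}\big)\,,\qquad c\,e^{\sigma/\lambda}=\lambda T^\R\,.
\end{equation}
Substituting the second into the first,
\begin{equation}\label{got}
G\mn=\kappa\big(T^\R\mn-\lambda g\mn T^\R\big)\,,
\end{equation}
which is Rastall's equation. The fields $\psi$ obey their usual equations on the metric $\tilde g\mn$. For $\gamma\neq3/2$, the field $\sigma$ is fixed algebraically by $e^{(1/\lambda-4)\sigma}=\lambda\tilde T/c$.

There is also a converse. For a symmetric tensor one has $\sqrt{-g}\,\nabla_\mu T^\mu{}_\nu=\partial_\mu(\sqrt{-g}\,T^\mu{}_\nu)-\frac12\sqrt{-g}\,T^{\alpha\beta}\partial_\nu g_{\alpha\beta}$. Applied to two tensors related by Eq.~\eqref{dressed}, this gives
\begin{equation}\label{confid}
\tilde\nabla_\mu\tilde T^\mu{}_\nu=e^{-4\sigma}\big(\nabla_\mu T^{\R\mu}{}_\nu-T^\R\,\partial_\nu\sigma\big)\,.
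\end{equation}
Take any solution of Eq.~\eqref{got} with $T^\R\neq0$. Choose $c$ with the sign of $\lambda T^\R$, and define $\sigma$ by the second equation in \eqref{univeqs}. Then $T^\R\partial_\nu\sigma=\lambda\,\partial_\nu T^\R$, and the right-hand side of Eq.~\eqref{confid} vanishes. So Rastall's law \eqref{noncons} is the ordinary conservation law in the metric
\begin{equation}\label{gtilde}
\tilde g\mn=\big(\lambda T^\R/c\big)^{\gamma-1}g\mn\,.
\end{equation}

A conformally coupled scalar without a kinetic term is the known Einstein-frame form of Palatini $f(R)$ gravity \cite{flanagan,olmo}. To identify $f$, write the Einstein--Hilbert term with an independent symmetric connection $\Gamma$, and set $y=e^{-2\sigma}$ and $R_P=\tilde g\MN R\mn(\Gamma)$. The first term of Eq.~\eqref{universal} becomes
\begin{equation}
\int d^4x\sqrt{-\tilde g}\,\Big[\frac{yR_P}{2\kappa}-c\,y^{q}\Big]\,,\qquad q=2-\frac{1}{2\lambda}\,.
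\end{equation}
For $q\neq0,1$, the equation for $y$ is $R_P=2\kappa cq\,y^{q-1}$. Eliminating $y$ leaves a multiple of $|R_P|^{q/(q-1)}$.

\begin{result}\label{res5}
For every covariant matter action and every $\gamma\neq1$:
\begin{enumerate}
\item The covariant action \eqref{universal} implies Rastall's equations for the SET \eqref{dressed}.
\item Every solution of Rastall's equations with nonvanishing trace defines, through Eqs.~\eqref{dressed} and \eqref{gtilde}, a SET that is conserved in the metric $\tilde g\mn$.
\item For $\gamma\neq3/2,2$, the action \eqref{universal} is the Einstein frame of Palatini gravity with
\begin{equation}
f(R_P)\propto|R_P|^{\frac{3-2\gamma}{2-\gamma}}\,.
\end{equation}
\end{enumerate}
\end{result}

Palatini gravity is mentioned in Ref.~\cite{fpr} as another theory that amounts to a redefinition of the SET. To our knowledge, the identification of its power-law case with Rastall's equations has not been made before.

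\subsection{Perfect fluids and $k$-essence}

By Eq.~\eqref{dressed}, the rescaling multiplies the density and the pressure by the same factor. It therefore preserves the equation of state $p=w\rho$. Take $w\neq-1,1/3$, and let $S_m$ be the fluid action with $\tilde\rho\propto\tilde n^{1+w}$.

Every solution of the theory \eqref{universal} is then a Rastall solution with $p=w\rho$. Conversely, a Rastall solution with $p=w\rho$ and $\rho>0$ gives, by Eq.~\eqref{confid}, a solution of Euler's equations on $\tilde g\mn$. These are locally the equations of the fluid action \cite{brown}. So Eq.~\eqref{universal}, with $c$ of the sign of $\lambda(3w-1)$, gives exactly these Rastall solutions, with no symmetry assumed and with $R$ free to vary. This does not conflict with Eq.~\eqref{fluidsol}, because $\rho$ is no longer the original function of the conserved number density.

For a free massless scalar, $S_m[e^{2\sigma}g,\phi]=\int d^4x\sqrt{-g}\,e^{2\sigma}X$, and the equation for $\sigma$ is $c\,e^{\sigma/\lambda}=2\lambda e^{2\sigma}X$. For $\gamma\neq2$, eliminating $\sigma$ gives a Lagrangian proportional to $|X|^{1/(2-\gamma)}$, and
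\begin{equation}
T^\R\mn\propto|X|^{\frac{\gamma-1}{2-\gamma}}\big(\nabla_\mu\phi\nabla_\nu\phi+Xg\mn\big)\,.
\end{equation}
This is the $k$-essence example of Ref.~\cite{fpr}, whose prefactor is now seen to be the conformal factor $e^{2\sigma}$.

\subsection{Conformally coupled scalar field case}

We now keep the standard SET and drop assumption (B) instead. Consider, for $\phi>0$ and any potential,
\begin{equation}
\lm=X-\tfrac{1}{12}R\phi^2-V(\phi)\,,\qquad E=\Box\phi-\tfrac16R\phi-V'\,.
\end{equation}
The first two terms of the action are invariant under $\delta g\mn=2\epsilon g\mn$, $\delta\phi=-\epsilon\phi$. This gives the off-shell identity
\begin{equation}\label{conftrace}
T=\phi E+\phi V'-4V\,.
\end{equation}
Rastall's equations and Eq.~\eqref{noether} imply $\lambda\,dT=E\,d\phi=(T+4V-\phi V')\,d\phi/\phi$. Let $U_0(\phi)$ be one solution of the linear equation
\begin{equation}\label{Ueq}
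\lambda\phi\,U'=U+\lambda(4V-\phi V')\,.
\end{equation}
Then $d[(\lambda T-U_0)\phi^{-1/\lambda}]=0$. On a connected region, therefore,
\begin{equation}\label{firstint}
\lambda T=U(\phi,c)\equiv U_0(\phi)+c\,\phi^{1/\lambda}\,,
\end{equation}
where $c$ is now an integration constant.

Henneaux and Teitelboim \cite{ht} showed how to obtain the cosmological constant as an integration constant in a covariant action. Following them, we promote $c$ to a field and introduce a vector density $\theta^\mu$, dual to a three-form:
\begin{equation}\label{HT}
S=S_{EH}+S_m-\int d^4x\,\big[\sqrt{-g}\,U(\phi,c)-c\,\partial_\mu\theta^\mu\big]\,.
\end{equation}
The field equations are
\begin{equation}
\partial_\mu c=0\,,\qquad G\mn=\kappa(T\mn-g\mn U)\,,\qquad E=\partial_\phi U\,,\qquad \partial_\mu\theta^\mu=\sqrt{-g}\,\phi^{1/\lambda}\,.
\end{equation}
By Eqs.~\eqref{conftrace} and \eqref{Ueq}, the third equation is equivalent to $\lambda T=U$. The second is then Rastall's equation. Conversely, a Rastall solution satisfies the first three equations by Eq.~\eqref{firstint}. The fourth determines $\theta^\mu$ locally, up to the gauge transformation $\delta\theta^\mu=\partial_\nu\epsilon^{[\mu\nu]}$.

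\begin{result}\label{res6}
For a conformally coupled scalar field $\phi>0$ with any potential, the pairs $(g,\phi)$ that solve the equations of the covariant action \eqref{HT} are locally exactly the solutions of Rastall's equations with the standard SET.
\end{result}

Here $\lambda\,\delta T-E\,\delta\phi=\phi^{1/\lambda}\delta c$, so Eq.~\eqref{frozen} fails when $c$ is varied. This is possible because the gauge symmetry of $\theta^\mu$ is reducible.

\section{Discussion and conclusions}
\label{sec:disc}

We have determined, for arbitrary matter, when Rastall's equations with the standard SET are the metric variation of a local action. The matter action must be the sum of a Weyl-invariant part and a part that sees only the volume element. Rastall's modification then multiplies the second part by $3-2\gamma$. This replaces the case-by-case tests of Refs.~\cite{fpr,nogales} with one necessary and sufficient condition.

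For a canonical scalar field with $\gamma\neq0,1$, the obstruction is stronger. No local action for the metric and the field is equivalent to Rastall's equations near a cosmological solution with $\dot\phi\neq0$. Extra fields do not help as long as the gauge symmetry is ordinary, and the same is true for nonlinear electrodynamics $L(\F)$.

The obstruction depends on which tensor is called the SET. After a conformal rescaling, Rastall's equations follow from the covariant action \eqref{universal} for any matter, without external fields or conditions imposed by hand. The non-conservation then arises because matter is coupled to $\tilde g\mn$ while the divergence is taken with $g\mn$. None of this alters the algebraic equivalence with Einstein's equations \cite{lindblom,visser}.

Two limitations remain. The action \eqref{universal} describes regions where the trace is nonzero, and the rescaling is singular where it vanishes. Also, the analysis of Sec.~\ref{sec:onshell} has been carried out only for scalar and electromagnetic matter. For a Proca field, for example, we have excluded only the derivations considered in Sec.~\ref{sec:metric}.

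\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{\thesection\arabic{equation}}

\section{Gauge symmetries of the linearized scalar field equations}
\label{app}

Here we verify assumption (B) in the two cases used for Result~\ref{res4}. The fields are $(g,\phi)$, the background is an FLRW solution obeying Eq.~\eqref{nondeg}, and
\begin{equation}
\Gen\epsilon=\big(\nabla_\mu\epsilon_\nu+\nabla_\nu\epsilon_\mu\,,\ \epsilon^\mu\partial_\mu\phi\big)\,.
\end{equation}
A solution of $\Gen\epsilon=0$ is a Killing vector, which is determined by its value and first derivatives at one point. This proves the second part of (B).

For the first part, consider a second-order operator $Q$ with $Q\Gen=0$ and with block-diagonal principal symbol $\mathrm{diag}(\Sigma(\xi),s(\xi))$, where
\begin{equation}\label{scalarsymbol}
s(\xi)=\big(K_Xg\MN-K_{XX}\nabla^\mu\phi\nabla^\nu\phi\big)\xi_\mu\xi_\nu\,.
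\end{equation}
Since $K_X\neq0$, $s$ is a nonzero polynomial at every point. We show that $QZ=0$ implies $Z=\Gen b$. It is enough to treat each column of $Z$.

Let $Z$ have order $r$ and principal symbol $(z\mn,z_\phi)$. Then $s\,z_\phi=0$, so $z_\phi=0$. Also $\Sigma z=0$, so Eq.~\eqref{kernel} gives $z\mn=\xi_\mu w_\nu+\xi_\nu w_\mu$ for generic $\xi$. With no summation, $w_\mu=z_{\mu\mu}/(2\xi_\mu)$, and we obtain the polynomial identity
\begin{equation}
2\xi_\mu\xi_\nu z\mn=\xi_\mu^2z_{\nu\nu}+\xi_\nu^2z_{\mu\mu}\,.
\end{equation}
Taking $\nu\neq\mu$, we see that $\xi_\mu$ divides $z_{\mu\mu}$. If $r=0$, this gives $Z=0$. Otherwise $w$ is a polynomial of degree $r-1$ with smooth coefficients. Let $b'$ be an operator with principal symbol $w$. Then $Z-\Gen b'$ has order at most $r-1$ and is annihilated by $Q$. Induction on $r$ proves the claim.

For GR with the matter Lagrangian $\alpha X^2-(3-2\gamma)V$, the operator $P$ itself is of this form, up to nonzero factors in each block. Hence (B) holds.

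Now let $S[g,\phi]$ have equations equivalent to Rastall's, and let $D$ be the linearization of $\E\MN$ in both $g$ and $\phi$. Each of $P$ and $D$ is a differential operator applied to the other. By covariance of $\E\MN$ we have $D\Gen=0$, and so $P\Gen=0$. Moreover, $PZ=0$ implies $DZ=0$.

Let $O=\lambda\,\delta T-E\,\delta\phi$, regarded as an operator on the perturbations. If $DZ=0$, Eq.~\eqref{Oscalar} gives $\partial_1OZ=0$. Composition with $\partial_1$ multiplies the principal symbol by $\xi_1$, so $OZ=0$. The time component of the linearized Bianchi identity is
\begin{equation}
\delta C_0=\partial_0O+\dot E\,\delta\phi-\dot\phi\,\delta E\,.
\end{equation}
Hence every $Z$ with $DZ=0$, including $Z=\Gen$, is also annihilated by
\begin{equation}
Q=\Big(D\,,\ \delta E-\frac{\dot E}{\dot\phi}\,\delta\phi\Big)\,.
\end{equation}
The operator $D$ contains at most first derivatives of $\delta\phi$, and $\delta E$ at most first derivatives of $\delta g\mn$. Thus $Q$ has the principal symbol considered above, and $Z=\Gen b$. This proves (B).

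\end{document}
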